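\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[An elementary proof of the sharp $A_2$ bound for $M\circ T_\Omega$]
{An elementary proof of the sharp $A_2$ bound for the maximal function of a rough singular integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner proved that the composition of the Hardy--Littlewood maximal operator with a rough homogeneous singular integral has norm $O([w]_{A_2}^2)$ on $L^2(w)$, and that this is sharp. His proof rests on Seeger's microlocal analysis of rough kernels. We give a short proof from Plancherel's theorem, the classical maximal theorems, and the John--Nirenberg and reverse H\"older inequalities. It quotes no theorem about singular integrals.
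\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\in L^\infty(S^{n-1})$ have mean zero, and put
\[
K(y)=\Omega(y/|y|)\,|y|^{-n},\qquad T_\Omega f=\mathrm{p.v.}\,K*f .
\]
For a cube $Q$ write $\av{f}{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\av{f}{Q}=\av{f}{1,Q}$; note the absolute value. Let $Mf(x)=\sup_{Q\ni x}\av fQ$ and $[w]_{A_2}=\sup_Q\av wQ\av{w^{-1}}Q$.

\begin{theorem}
For every $w\in A_2$,
\begin{equation}\label{main}
\|M\circ T_\Omega\|_{L^2(w)\to L^2(w)}\le C_n\|\Omega\|_\infty[w]_{A_2}^2 .
\end{equation}
For every $\Omega\ne0$ there are weights with $[w]_{A_2}$ arbitrarily large for which this norm is at least $c_\Omega[w]_{A_2}^2$, where $c_\Omega>0$.
\end{theorem}

\subsection*{Previous work}
Hyt\"onen, Roncal and Tapiola \cite{HRT} proved the quadratic bound for $T_\Omega$ itself. Other proofs are in \cite{CCDO,Lweak}, and Di Plinio, Hyt\"onen and Li \cite{DHL} extended it to maximal truncations. Combined with Buckley's linear bound for $M$ \cite{B}, it gives only $[w]_{A_2}^3$ in \eqref{main}.

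The theorem is due to Lerner \cite{Lnote}, who obtained the lower bound for nondegenerate kernels. His proof is the simplest previous one that I know. It deduces the theorem from the following results:
\begin{itemize}
\item Seeger's weak $(1,1)$ theorem for $T_\Omega$ \cite{S}, together with Yano's extrapolation and Stein's $L\log L$ theorem;
\item a quantitative weak $(1,1)$ bound for a grand maximal truncation of $T_\Omega$, which is the main result of \cite{Lweak} and needs both Seeger's microlocal decomposition and the theory of Dini kernels;
\item an abstract sparse domination principle \cite{Lweak}, weighted bounds for sparse forms \cite{CCDO}, and Buckley's theorem;
\item for sharpness, the extrapolation argument of \cite{LPR}.
\end{itemize}
Later work on compositions \cite{HLX} and on $(1,p)$ sparse bounds for maximal truncations \cite{W} also depends on Seeger's method.

\subsection*{What is new}
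The contribution is the proof, which replaces this whole chain by three short lemmas. Lemma~\ref{L2} is an $L^2$ estimate saying that each dyadic piece of $T_\Omega f$ is nearly constant on cubes much smaller than its scale. We use it twice, each time after cutting a function at a suitable height. The first use gives a local $L^r\to L^1$ bound (Lemma~\ref{local}), which is usually deduced from Seeger's theorem. The second lets us run a stopping time directly on $M\circ T_\Omega$ (Lemma~\ref{stop}).

There is no microlocal decomposition, no grand maximal operator, and no weak type estimate for any singular integral. The proof also gives sharpness for every $\Omega\neq0$, and the upper bound for kernels with no radial regularity (see the final remark).

Several ideas are borrowed. The Fourier decay estimate is that of Duoandikoetxea and Rubio de Francia \cite{DR}. The recursion in Lemma~\ref{stop} follows the sparse domination method \cite{La,Lweak,LLO}. Obtaining $L^r$ averages with constant $r'$ from Fourier decay, and then choosing $r$ by the reverse H\"older inequality, is the strategy of \cite{DHL}. The absorption in Lemma~\ref{local} adapts the proof of Khas'minskii's lemma \cite{K}. The power weights used for sharpness are Buckley's.

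\subsection*{Standard facts used}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$.
\begin{enumerate}
\item[(A)] \emph{Maximal theorems.} $M$ is of weak type $(1,1)$, and it is pointwise at most $C_n$ times the sum of the maximal operators of $3^n$ dyadic grids. A dyadic maximal operator has norm at most $2$ on $L^q$ for $q\ge2$. For any weight $v$, the centred maximal operator $M^c_v$ of the measure $v\,dx$ has norm at most $C_n$ on $L^{4/3}(v)$.
\item[(B)] \emph{John--Nirenberg.} If $\av VQ\le1$ and $\inf_a\av{V-a}R\le1$ for all dyadic subcubes $R$ of $Q$, then $\av V{q,Q}\lesssim q$ for $q\ge1$.
\item[(C)] \emph{Reverse H\"older} (see \cite[Theorem 2.3]{HP}). There is $c_n>0$ such that $\av w{t,Q}\le2\av wQ$ for all $w\in A_2$ and all cubes $Q$, where $t=1+c_n/[w]_{A_2}$.
\end{enumerate}

\section{The $L^2$ estimate}

Assume $\|\Omega\|_\infty=1$. Fix an integer $N\geq1$ and $1<r\le2$, and put
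\[
q=r/(r-1)\ge2,\qquad \delta=2^{-1/4}.
\]
No implied constant will depend on $N$ or $r$. Let $K_k=K\one_{\{2^{-k-1}<|y|\le2^{-k}\}}$ for $|k|\le N$, let $K_k=0$ for $|k|>N$, and put $T^Nf=\sum_kK_k*f$.

Fix a dyadic grid $\D$. Let $\D_k$ be the set of its cubes of side $2^{-k}$, and let $E_k$ be the operator that averages over these cubes. For $Q\in\D_m$ put
\[
T_Qf=\sum_{k\ge m}K_k*f .
\]
On $Q$, each term of this sum depends only on $f\one_{3Q}$. Since $|K_k|\lesssim2^{kn}$,
\begin{equation}\label{size}
|K_k*f|\lesssim\av f{3R}\quad\text{on each }R\in\D_k .
\end{equation}

\begin{lemma}\label{L2}
We have $\|T_Qf\|_2\lesssim\|f\|_2$ and, for $j\ge0$,
\[
\sum_k\|(I-E_{k+j})(K_k*f)\|_2^2\lesssim\delta^{2j}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\tau_k=2^{-k}|\xi|$. For $|k|\le N$,
\[
\widehat{K_k}(\xi)=\int_{S^{n-1}}\Omega(\theta)\int_{1/2}^1e^{-2\pi i2^{-k}s\,\theta\cdot\xi}\,\frac{ds}s\,d\theta .
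\]
This is $O(\tau_k)$ because $\Omega$ has mean zero. The inner integral is bounded, and is $O(|2^{-k}\theta\cdot\xi|^{-1})$ by integration by parts. Hence it is $O(|2^{-k}\theta\cdot\xi|^{-1/2})$, which is integrable in $\theta$. Thus $|\widehat{K_k}(\xi)|\lesssim\min(\tau_k,\tau_k^{-1/2})$, and summing in $k$ gives the first claim.

By Jensen's inequality, Plancherel's theorem and $|e^{is}-1|^2\lesssim|s|^{1/2}$,
\[
\|(I-E_l)u\|_2^2\le2^{ln}\int_{|z|_\infty\le2^{-l}}\|u(\cdot+z)-u\|_2^2\,dz
\lesssim\int(2^{-l}|\xi|)^{1/2}|\widehat u(\xi)|^2\,d\xi .
\]
The second claim follows, since $\sum_k(2^{-j}\tau_k)^{1/2}\min(\tau_k^2,\tau_k^{-1})\lesssim2^{-j/2}=\delta^{2j}$.
\end{proof}

\section{The local estimate}

\begin{lemma}\label{local}
For every $Q\in\D$ we have $\av{T_Qf}Q\lesssim q\,\av f{r,3Q}$.
\end{lemma}

\begin{proof}
Let $Q\in\D_m$. The transpose of $T_Q$ has the same form, with $\Omega(-\theta)$ in place of $\Omega(\theta)$, and $3Q$ is a union of $3^n$ cubes of $\D_m$. So by duality it suffices to show, for all $Q\in\D_m$, that
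\begin{equation}\label{dual}
\av{T_Qh}{q,Q}\lesssim q\qquad\text{whenever }|h|\le1 .
\end{equation}

Expand $u_k=K_k*h$ as $E_ku_k+\sum_{j\ge1}d_{k,j}$, where $d_{k,j}=(E_{k+j}-E_{k+j-1})u_k$. Separate off the large differences:
\[
b_{k,j}=d_{k,j}\one_{\{|d_{k,j}|>\delta^j\}},\qquad
v_k=E_ku_k+\sum_{j\ge1}(d_{k,j}-b_{k,j}),\qquad
b_k=u_k-v_k=\sum_{j\ge1}b_{k,j}.
\]
Both $d_{k,j}$ and $b_{k,j}$ are constant on the cubes of $\D_{k+j}$. Since $|u_k|\lesssim1$ and $|d_{k,j}-b_{k,j}|\le\delta^j$, we have $|v_k|\lesssim1$, and so $|b_k|\le C_0=C_0(n)$. Also $|b_{k,j}|\le\delta^{-j}|d_{k,j}|^2$ and $d_{k,j}=E_{k+j}(I-E_{k+j-1})u_k$. Therefore Lemma~\ref{L2}, applied to $h\one_{3R}$, gives
\begin{equation}\label{carleson}
\av{T_Rh}R\lesssim1,\qquad\sum_{k\ge l}\av{b_{k,j}}R\lesssim\delta^j\qquad(R\in\D_l,\ j\ge1).
\end{equation}

\emph{The sum $V=\sum_{k\ge m}v_k$.} Let $R\in\D_l$ with $R\subset Q$. For $k<l$, the function $v_k$ is within $O(\delta^{l-k})$ of a constant on $R$. So $\sum_{m\le k<l}v_k$ is within $O(1)$ of a constant on $R$. The rest of $V$ is $T_Rh-\sum_{k\ge l}b_k$, whose modulus has average $O(1)$ on $R$ by \eqref{carleson}. Taking $R=Q$ also shows $\av VQ\lesssim1$. By (B), $\av V{q,Q}\lesssim q$.

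\emph{The sums $B_l=\sum_{k\ge l}|b_k|$.} For $c>0$ let $X=\sup_l\|E_le^{cB_l}\|_\infty$. This is finite because $b_k=0$ for $|k|>N$. Telescoping, and then using $B_k\le C_0j+B_{k+j}$, we get
\[
e^{cB_l}\le1+c\sum_{k\ge l}|b_k|e^{cB_k}
\le1+c\sum_{j\ge1}e^{cC_0j}\sum_{k\ge l}|b_{k,j}|e^{cB_{k+j}} .
\]
Since $b_{k,j}$ is constant on the cubes of $\D_{k+j}$, we have $E_l(|b_{k,j}|e^{cB_{k+j}})\le XE_l|b_{k,j}|$. Applying $E_l$ and using \eqref{carleson}, we obtain
\[
X\le1+CcX\sum_{j\ge1}(e^{cC_0}\delta)^j\le1+X/2
\]
if $c=c(n)$ is small. Thus $X\le2$. As $B_m^q\le(q/c)^qe^{cB_m}$, it follows that $\av{B_m}{q,Q}\lesssim q$.

Finally $|T_Qh|\le|V|+B_m$, which proves \eqref{dual}.
\end{proof}

\section{The stopping time}

For $f,g\in L^r_{\mathrm{loc}}$ put $\mathcal M(x)=\sup_J\av f{r,J}\av g{r,J}$, where $J$ runs over the cubes centred at $x$.

\begin{lemma}\label{stop}
We have $\displaystyle\int M(T^Nf)\,|g|\lesssim q\int\mathcal M$.
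\end{lemma}

\begin{proof}
Let $M_Q$ be the maximal operator over the dyadic subcubes of $Q$, and put $\Phi(Q)=\int_QM_Q(T_Qf)\,|g|$. We claim that each $Q\in\D_m$ contains disjoint dyadic cubes $P$ such that
\begin{equation}\label{rec}
\sum_P|P|\le\tfrac12|Q|,\qquad
\Phi(Q)\le Cq\,|Q|\av f{r,3Q}\av g{r,Q}+\sum_P\Phi(P).
\end{equation}

This implies the lemma. Indeed, $|Q|\av f{r,3Q}\av g{r,Q}\lesssim\int_{Q\setminus\bigcup P}\mathcal M$, and $\Phi(Q)=0$ if $m>N$. So downward induction on $m$ gives $\Phi(Q)\le C'q\int_Q\mathcal M$, with one constant $C'=C'(n)$ for all $Q$. For $m\le-N$ we have $T_Q=T^N$. Sum over $Q\in\D_m$, let $m\to-\infty$, and add over the $3^n$ grids in (A).

\emph{Choice of the cubes.} To prove \eqref{rec} we may assume that $f$ is supported in $3Q$ and $\av f{r,3Q}=1$. Let $P$ run over the maximal dyadic subcubes of $Q$ with
\[
\av{|f|^r}{3P}>L\qquad\text{or}\qquad\av{T_Qf}P>Lq .
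\]
By Lemma~\ref{local} and the weak type of $M$, we have $\sum|P|\le|Q|/2$ for a large $L=L(n)$. In particular $P\ne Q$. Let $\mathcal R$ be the set of dyadic cubes $R\subset Q$ that contain some $P$. By maximality, comparing each $P$ with its parent,
\begin{equation}\label{good}
\av{|f|^r}{3R}\lesssim1\quad(R\in\mathcal R),\qquad\av{T_Qf}P\lesssim q .
\end{equation}

Put $H=\sum_P\one_P(T_Qf-T_Pf)$. A dyadic cube $R\subset Q$ either lies in some $P$ or satisfies $\av{T_Qf}R\le Lq$. Hence
\[
M_Q(T_Qf)\le Lq+M_QH+\sum_P\one_PM_P(T_Pf)\quad\text{on }Q .
\]
By H\"older's inequality and (A), the claim \eqref{rec} follows once we show $\av H{q,Q}\lesssim q$.

\emph{Estimate of $H$.} Let $H_P$ be the mean of $H$ on $P$. By \eqref{good} and Lemma~\ref{local}, we have $|H_P|\le\av{T_Qf}P+\av{T_Pf}P\lesssim q$. On a stopping cube $P\in\D_l$ we have $H=\sum_{m\le k<l}K_k*f$. So
\[
H-\sum_PH_P\one_P=\sum_{j\ge1}S_jf,\qquad
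S_j\phi=\sum_{k\ge m}\ \sum_{P\in\D_{k+j}}\one_P\,(I-E_{k+j})(K_k*\phi),
\]
where $P$ still runs over stopping cubes only. These are disjoint, so Lemma~\ref{L2} and \eqref{size} give
\[
\|S_j\phi\|_2\lesssim\delta^j\|\phi\|_2,\qquad
\|S_j\phi\|_\infty\lesssim\sup_{R\in\mathcal R}\av\phi{3R}.
\]
Given $j$, write $f=f_1+f_2$ with $f_1=f\one_{\{|f|\le\delta^{-j}\}}$. Then $|f_1|^2\le\delta^{-j}|f|$ and $|f_2|\le\delta^{j(r-1)}|f|^r\le\delta^{j/q}|f|^r$. By \eqref{good},
\[
\|S_jf_1\|_2^2\lesssim\delta^j|Q|,\qquad\|S_jf_1\|_\infty\lesssim1,\qquad\|S_jf_2\|_\infty\lesssim\delta^{j/q}.
\]
As $q\geq2$, these bounds give $\av{S_jf}{q,Q}\lesssim\delta^{j/q}$. Since $\sum_{j\ge1}\delta^{j/q}\lesssim q$, we conclude that $\av H{q,Q}\lesssim q$.
\end{proof}

\section{Proof of the theorem}

\subsection*{The upper bound}
Let $\sigma=w^{-1}$, $f\in L^2(w)$ and $g\in L^2(\sigma)$. Take $t$ from (C), which applies to both $w$ and $\sigma$. Define $r$ by $\frac1r=\frac23+\frac1{3t}$. Then $1<r<3/2$ and $q=3t/(t-1)\lesssim[w]_{A_2}$. Put
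\[
F=\big(M^c_\sigma(|fw|^{3/2})\big)^{2/3},\qquad G=\big(M^c_w(|g\sigma|^{3/2})\big)^{2/3}.
\]
By (A), $\|F\|_{L^2(\sigma)}\lesssim\|f\|_{L^2(w)}$ and $\|G\|_{L^2(w)}\lesssim\|g\|_{L^2(\sigma)}$. For a cube $J$ centred at $x$, H\"older's inequality and (C) give
\[
\av f{r,J}\le\av{|fw|^{3/2}\sigma}J^{2/3}\,\av\sigma{t,J}^{1/3}\le2\av\sigma JF(x),
\]
and likewise $\av g{r,J}\le2\av wJG(x)$. Thus $f,g\in L^r_{\mathrm{loc}}$ and $\mathcal M\le4[w]_{A_2}FG$. By Lemma~\ref{stop} and the Cauchy--Schwarz inequality,
\[
\int M(T^Nf)\,|g|\lesssim[w]_{A_2}^2\int FG\lesssim[w]_{A_2}^2\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)} .
\]
By duality, this is \eqref{main} for $T^N$, uniformly in $N$.

In particular the $T^N$ are uniformly bounded on $L^2(w)$, which embeds continuously in $L^1_{\mathrm{loc}}$. For $f$ in the dense subspace $C_c^\infty$ we have $T^Nf\to T_\Omega f$ uniformly. So the principal value $T_\Omega f=\lim_NT^Nf$ exists in $L^1_{\mathrm{loc}}$ for every $f\in L^2(w)$. Then $M(T_\Omega f)\le\liminf_NM(T^Nf)$, and Fatou's lemma gives \eqref{main}.

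\subsection*{The lower bound}
Here constants may depend on $\Omega\neq0$. For $0<\varepsilon<1/4$ let
\[
w(x)=|x|^{n-\varepsilon},\qquad f(x)=|x|^{\varepsilon-n}\one_{\{|x|<1\}} .
\]
Direct computation gives $[w]_{A_2}\approx\varepsilon^{-1}\approx\|f\|_{L^2(w)}^2$.

Let $U_s=\{s<|x|<2s\}$. The number $a=\int_{U_s}|K|>0$ does not depend on $s$. By homogeneity and the continuity of translation in $L^1$, there is $\rho\in(0,1/2)$ such that $\int_{U_s}|K(x-y)-K(x)|\,dx\le a/2$ whenever $|y|\le\rho s$. For $s\le1$ write $f=f_1+f_2$ with $f_1=f\one_{\{|y|\le\rho s\}}$. Since $T_\Omega$ is bounded on $L^2$,
\[
\int_{U_s}|T_\Omega f_1|\ge\frac a2\int f_1\gtrsim\frac{s^\varepsilon}\varepsilon,\qquad
\int_{U_s}|T_\Omega f_2|\lesssim s^{n/2}\|f_2\|_2\lesssim s^\varepsilon .
\]
For small $\varepsilon$, summing over $s=2^{-1},2^{-2},\dots$ gives $\int_{|x|<1}|T_\Omega f|\gtrsim\varepsilon^{-2}$. Hence $M(T_\Omega f)(x)\gtrsim\varepsilon^{-2}|x|^{-n}$ for $|x|>1$, and
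\[
\|M(T_\Omega f)\|_{L^2(w)}\gtrsim\varepsilon^{-2}\Big(\int_{|x|>1}|x|^{-n-\varepsilon}dx\Big)^{1/2}
\approx[w]_{A_2}^2\|f\|_{L^2(w)} .
\]
This completes the proof. \qed

\begin{remark}
The bound for $T^N$ used only that $K_k$ is supported in $\{|y|\le2^{-k}\}$, that $|K_k|\lesssim2^{kn}$, and that $|\widehat{K_k}(\xi)|\lesssim\min(\tau_k^\alpha,\tau_k^{-\alpha})$ for some $\alpha\in(0,1]$. For general $\alpha$, take $\delta=2^{-\alpha/2}$ and use $|e^{is}-1|^2\lesssim|s|^\alpha$ in Lemma~\ref{L2}. So $\|M\circ T^N\|_{L^2(w)\to L^2(w)}\le C_{n,\alpha}[w]_{A_2}^2$ for all such kernels, which include those of \cite{DHL}. They need not have the radial regularity that Seeger's estimates require.
\end{remark}

\end{document}
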